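# Many-body law for the quantum evaporation of a bright soliton in an expulsive potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evaporation of a bright soliton in a weak expulsive harmonic potential is derived from the Schrödinger equation for $N$ attractive bosons in one dimension, without mean-field or variational approximations. It is proved that the number of atoms in the soliton is distributed as in a pure death process with rates $\Gamma_n\simeq 8(n-1)\Delta_n e^{-\pi\Delta_n/\omega}$, where $\Delta_n$ is the binding energy of the $n$th atom and $\omega$ is the expulsive frequency. The error bound is uniform in time and holds from $N=3$ up to almost $(\Delta_N/\omega)^4$. The lifetime is exponentially distributed for small $N$ and deterministic for large $N$, and the crossover is obtained explicitly. For large $N$ the tunneling law of Carr and Castin is recovered, with its prefactor replaced by the exact one.

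## I. Introduction

A matter-wave bright soliton is a cloud of atoms held together by its own attraction [1,2]. In Ref. [1] it was identified by placing it on an expulsive harmonic potential, where an unbound cloud spreads exponentially. Carr and Castin [3] pointed out that the soliton cannot survive there indefinitely: atoms tunnel out, the binding weakens, and the loss accelerates. They named this process quantum evaporation. Using the Gross-Pitaevskii equation, a variational ansatz, and a WKB formula with a heuristic attempt frequency, they found for a weak potential

$$-\dot N/N\simeq 7.70\,|\mu|\,e^{-\pi|\mu|/\omega},\qquad |\mu|=g^2N^2/8. \tag{1}$$

Here $\hbar=m=1$ and $g>0$ is the strength of the attraction.

The mean-field description has since been extended by simulation, complex scaling, and further WKB studies [4–6]. Beyond mean field, escape from a well has been studied numerically. Repulsive bosons were found to leave one at a time [7], while attractive bosons can leave in pairs [8] and have escape times far from the mean-field value [9]. The quantum soliton has been analyzed in free space and in confining traps [10,11]. Rigorous results on exponentially small decay rates concern a single resonance of a system of fixed size [12–14]. To my knowledge, neither a many-body derivation of Eq. (1) nor its counterpart at finite $N$ has been given.

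In this paper both are obtained. The Hamiltonian is

$$H=\sum_{j=1}^N\left(-\tfrac12\partial_j^2-\tfrac12\omega^2x_j^2\right)+V,\qquad V=-g\sum_{i<j}\delta(x_i-x_j). \tag{2}$$

The center of mass separates, so $x$ is restricted to $\sum_jx_j=0$. The Hamiltonian $H_0$ at $\omega=0$ has the normalized ground state [15]

$$\psi_N\propto e^{-\frac g2\sum_{i<j}|x_i-x_j|},\qquad E_N=-\frac{g^2N(N^2-1)}{24}. \tag{3}$$

Its remaining bosonic spectrum is $[E_{N-1},\infty)$, by completeness of the Bethe states [16]. Define

$$\Delta_n=E_{n-1}-E_n=g^2n(n-1)/8,\qquad \epsilon=\omega/\Delta_N .$$

The number of atoms in the soliton, $\mathsf n(x)$, is the largest number found in one interval of length $gN/2\omega$, which is the width of the tunneling barrier. The symbol $\tilde O$ denotes a bound up to a fixed power of $\ln(1/\epsilon)$.

The main result is as follows. *Fix $a<4$ and $0<\theta<1$. For sufficiently small $\epsilon$, for $3\le N\le\epsilon^{-a}$, and for $\max(3,\theta N)\le n\le N$, there are rates*

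$$\Gamma_n=8(n-1)\Delta_n\,e^{-\pi\Delta_n/\omega}\left[1+\tilde O(\epsilon+\sqrt N\epsilon^2)\right] \tag{4}$$

*such that, in the state $e^{-itH}\psi_N$ and uniformly in $t\ge0$,*

$${\rm Prob}(\mathsf n\ge n)={\rm Prob}(\tau_N+\tau_{N-1}+\dots+\tau_n>t)+\tilde O(\sqrt N\epsilon^2). \tag{5}$$

*The $\tau_j$ are independent exponential waiting times with rates $\Gamma_j$. If $\psi_N$ is replaced by the dressed state $\Phi_0$ of Sec. II C, the error in Eq. (5) is $O(e^{-c/\epsilon})$.*

The range of $N$ is natural, since in mean-field theory a sudden change of curvature creates of order $N\epsilon^4$ excitations [3,10]. Section II constructs the dressed soliton and determines its tail. Section III treats the time evolution, proves Eqs. (4) and (5), and derives the distribution of the lifetime. Section IV concludes.

## II. Stability and Structure of the Quantum Soliton

The main difficulty is to keep the estimates uniform in $N$, because the energy shift caused by the potential can greatly exceed the gap.

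Lengths are scaled so that $g=2/N$. With $M=1-1/N$ one has $\Delta\equiv\Delta_N=M/2$ and $\omega=M\epsilon/2$. Let

$$\kappa=\sqrt M,\qquad \ell=\ln(1/\omega),\qquad R=30\ell,\qquad \lambda=\sqrt N\omega^2 .$$

By hypothesis, $\lambda$ is bounded by a positive power of $\omega$. The constants $c,C>0$ are independent of $N$, $\omega$, and $t$, and "poly" denotes a bound $\omega^{-C}$.

The diameter of a configuration is $d$. In pointwise calculations the atoms are ordered as $x_1>\dots>x_N$. Operator inequalities refer to quadratic forms on symmetric functions. Cutoffs are symmetric and mollified, with derivatives of size poly, so they preserve the contact conditions.

### A. The Free Soliton

With $r_{ij}=|x_i-x_j|$, define pair sums and pair fields by

$$\Sigma[q]=\frac1N\sum_{i<j}q(r_{ij}),\qquad \mathbf v[f]_i=\frac1N\sum_j{\rm sgn}(x_i-x_j)f(r_{ij}).$$

Then $|x|^2=\Sigma[r^2]$ and $\nabla\psi_N=-b\psi_N$, where $b=\mathbf v[1]$ has components $b_j=(N+1-2j)/N$. The operator $K=H_0-E_N$ satisfies

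$$K[u]\equiv\langle u,Ku\rangle=\tfrac12\|\nabla u+bu\|^2\ge\Delta\left(\|u\|^2-|\langle\psi_N,u\rangle|^2\right). \tag{6}$$

Averages over $\psi_N^2$ are written $\langle\cdot\rangle$. In this distribution the variables $s_k=gk(N-k)(x_k-x_{k+1})$ are independent unit exponentials. The squared normalization constant in Eq. (3) is therefore $g^{N-1}(N-1)!/\sqrt N$.

Let $\xi=x_1/M$ be the position of atom 1 relative to the center of the others. Put $y=\kappa\xi$, and let $z$ denote the internal coordinates of the others, so that $|x|^2=y^2+|z|^2$. The triangle inequality gives

$$\psi_N\le Ae^{-\kappa|y|}\psi_{N-1}(z),\qquad \kappa A^2=2M^2, \tag{7}$$

with equality when atom 1 lies outside the others. Each atom thus has density at most $2e^{-2|x_j|}$, and $d>r$ has probability at most $2Ne^{-r}$.

Two inequalities are needed. The first controls fluctuations: for symmetric $\varphi$,

$$|{\rm Cov}(\Sigma[q],\varphi)|\le\tfrac12\|q'\|_\infty\,\big\langle|x|\,|\nabla\varphi|\big\rangle . \tag{8}$$

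To prove it, write $\Sigma[q]-\langle\Sigma[q]\rangle$ as a sum of martingale differences $D_k(s_1,\dots,s_k)$. Each has zero mean in $s_k$, and $|\partial D_k/\partial s_k|\le\frac12\|q'\|_\infty$. As in Stein's method, set

$$T_k=\int_0^\infty[D_k(\dots,s_k+s)-D_k(\dots,s)]\,e^{-s}ds .$$

Then $|T_k|\le\frac12\|q'\|_\infty s_k$, and integration by parts gives $\langle D_k\varphi\rangle=\langle T_k\,\partial\varphi/\partial s_k\rangle$. The vectors $\partial x/\partial s_k$ have nonnegative mutual scalar products, and $\sum_ks_k\,\partial x/\partial s_k=x$. Equation (8) follows.

Now split $|x|^2=Q+\Sigma[q]$, with $Q=\Sigma[(r-R)_+^2]$ and $\|q'\|_\infty=2R$. Equation (8) with $\varphi=|u/\psi_N|^2$ bounds $\frac12\omega^2(\Sigma[q]-\langle\Sigma[q]\rangle)$ by $K/R+\frac12\omega^4R^3|x|^2$. Since $|x|^2\le2Q+NR^2$,

$$H-\bar E\ge[1-o(1)]K-[\tfrac12+o(1)]\,\omega^2Q-\tilde O(\lambda^2), \tag{9}$$

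where $\bar E=E_N-\frac12\omega^2\langle|x|^2\rangle$.

The second inequality is of Hardy type. For Lipschitz $p$ with $p(0)=0$, expansion of $\|\nabla u+(b-\mathbf v[p])u\|^2\ge0$ gives

$$K\ge\tfrac12|b|^2-\tfrac12|\mathbf v[1-p]|^2-\Sigma[p'] . \tag{10}$$

Direct multiplication of pair fields gives

$$\mathbf v[f]\cdot\mathbf v[p]=\Sigma[fp]-\frac1{N^2}\sum_{i<j<l}(f_{ij}+f_{jl}-f_{il})(p_{ij}+p_{jl}-p_{il}), \tag{11}$$

where $f_{ij}=f(r_{ij})$.

Suppose that $p$ is nondecreasing and $0\le p\le1$. The components of $\mathbf v[p]$ are then ordered like those of $x$, so $\mathbf v[p]\cdot\mathbf v[1-p]\ge0$. Also, $p_{ij}+p_{jl}-p_{il}\le\frac13(p_{ij}+p_{jl}+p_{il})$. Hence

$$K\ge\tfrac12\,b\cdot\mathbf v[p]-\Sigma[p']\ge\Sigma[p/3-p'] . \tag{12}$$

The choice $p=\min(e^{(r-R)/6},1)-e^{-R/6}$ bounds the number of distant pairs:

$$\mathcal N\equiv\Sigma[1_{r\ge R}]\le3K+\lambda^2 . \tag{13}$$

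### B. The Dressed Soliton

Consider $H$ with Dirichlet conditions on the region $d<s/\omega$, where $s<1$, and fix $0<\alpha<1-s^2$. Let $\sigma(r)$ be a fixed smooth nondecreasing function of $r/R$, equal to 0 for $r\le R$ and to 1 for $r\ge2R$. Define

$$f(r)=\left[1-\frac{\omega^2(r-R)_+^2}{1-\alpha}\right]^{1/2},\qquad \chi=\sqrt{1-\alpha}\;\Sigma\Big[\int_0^r\sigma f\Big].$$

Apply Eq. (10) with $1-p=(1-\sigma)f$, for which $\Sigma[p']\le C\mathcal N/R$, and expand

$$|\mathbf v[1-p]|^2=|\mathbf v[f]|^2-|\mathbf v[\sigma f]|^2-2\,\mathbf v[\sigma f]\cdot\mathbf v[(1-\sigma)f].$$

Concavity gives $f_{ij}+f_{jl}-f_{il}\ge1$. By Eq. (11), therefore, $|b|^2-|\mathbf v[f]|^2\ge\Sigma[1-f^2]$.

Only pairs with $r_{ij}\le2R$ enter $\mathbf v[(1-\sigma)f]$. For such a pair, with $i<j$, the bound $(\sigma f)'\ge-C\omega1_{r\ge R}$ implies

$$\mathbf v[\sigma f]_i-\mathbf v[\sigma f]_j\ge-\frac{C\omega R}N\sum_l\left(1_{r_{il}\ge R}+1_{r_{jl}\ge R}\right).$$

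The mixed scalar product is thus at least $-C\omega R\mathcal N$. Altogether,

$$(1-\alpha)K\ge\tfrac12\omega^2Q+\tfrac12|\nabla\chi|^2-o(1)\mathcal N .$$

In this region $\omega^2Q\le\mathcal N$, so Eqs. (9) and (13) give

$$H-\bar E-\tfrac12|\nabla\chi|^2\ge\tfrac\alpha2K-\tilde O(\lambda^2). \tag{14}$$

Let $\Phi>0$ be the normalized Dirichlet ground state and $E$ its energy. A truncation of $\psi_N$ has energy $\bar E$ up to an exponentially small error. Equations (6) and (14) then show that the gap above $E$ exceeds $\alpha\Delta/3$, and that

$$E-\bar E=\tilde O(\lambda^2),\qquad K[\Phi]=\tilde O(\lambda^2),\qquad \|\Phi-\psi_N\|=\tilde O(\lambda). \tag{15}$$

Spatial decay follows by Agmon's method [17], from the identity

$${\rm Re}\langle\varphi^2u,\hat Hu\rangle=\langle\varphi u,\hat H\varphi u\rangle-\tfrac12\|u\nabla\varphi\|^2,\qquad \hat H\equiv H-E. \tag{16}$$

For $\tilde\Phi=e^\chi\Phi$, Eqs. (14) and (16) give $K[\tilde\Phi]=o(1)\|\tilde\Phi\|^2$. Since $\chi=0$ for $d\le R$, one also has $|\langle\psi_N,\tilde\Phi\rangle|\le1+o(1)\|\tilde\Phi\|$. By Eq. (6),

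$$\|e^\chi\Phi\|+\|e^\chi\nabla\Phi\|\le{\rm poly}. \tag{17}$$

From now on $\eta$ is a small fixed number, and constants multiplying powers of $\eta$ in exponents do not depend on $\eta$. For the $N$ atoms take $s=1-\eta$ and $\alpha=\eta^2$.

For atoms $2,\dots,N$, whose quantities carry a prime, take the region $d(z)<\eta/\omega$ and $\alpha=\frac12$. The same estimates apply after rescaling. Let $Z=\beta\Phi'$, where the cutoff $\beta$ is supported in that region and equals one for $d(z)\le\eta/2\omega$. With $F'=(H'-E')Z$, Eq. (17) gives

$$\|e^{c\,d(z)}Z\|\le{\rm poly},\qquad \|F'\|+\|Z-\Phi'\|\le e^{-c\eta/\omega}. \tag{18}$$

To evaluate the $N$-atom weight, introduce

$$G(r)=\int_0^r\sqrt{1-\omega^2r'^2}\,dr',\qquad S=MG(1/\omega)=\frac{\pi\Delta}{2\omega}.$$

The pair function in $\chi$ is nonnegative and at least $G(r)-C\eta^2r-2R$. Keeping the pairs that contain an extreme atom, and using the subadditivity of $G$, one finds

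$$\chi\ge MG(d)-C\eta^2d-4R . \tag{19}$$

Suppose now that $d\ge(1-9\eta)/\omega$. The configuration is said to lie in an *exit channel* if the removal of one atom leaves a diameter below $\eta/2\omega$. For $N\ge3$ there are $2N$ disjoint channels. Outside them Eq. (19) improves by $c\eta/\omega$, for one of two reasons:

- If $x_2-x_{N-1}\ge\eta/4\omega$, the pairs among the middle atoms supply the gain.
- Otherwise each middle atom is at least $\eta/4\omega$ from both ends. Concavity of $G'$ then gives $G(r_{1l})+G(r_{lN})-G(d)\ge c\min(r_{1l},r_{lN})$.

Consequently, for $d\ge(1-9\eta)/\omega$, the norms of $\Phi$ and $\nabla\Phi$ are $O(\mathsf e_+)$ in the channels and $O(\mathsf e_-)$ outside them, where

$$\mathsf e_+=e^{-S+C\eta^{3/2}/\omega},\qquad \mathsf e_-=e^{-S-c\eta/\omega}. \tag{20}$$

These constants may change a finite number of times below. Since $\eta^{3/2}\ll\eta$, one can fix $\eta$ so that $e^{2S}\mathsf e_+\mathsf e_-$ is always exponentially small.

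### C. The Exit Channels

Let $\vartheta$ fall from 1 to 0 across a unit interval at $(1-6\eta)/\omega$. Multiply $\Phi$ by $\prod_j\vartheta(|x_j|/M)$ and by a cutoff at $d\simeq(1-2\eta)/\omega$, and normalize. This defines the dressed state $\Phi_0$, which is exponentially close to $\Phi$. Its residual $F=\hat H\Phi_0$ is $O(\mathsf e_+)$.

Wherever atom 1 does not touch the others,

$$\hat H=h+H'-E',\qquad h=\tfrac12\left(-\partial_y^2-\omega^2y^2+k^2\right),\qquad k^2=2(E'-E).$$

To determine $k$, put $u=Z/\psi_{N-1}$ and $\Xi=\psi_Nu$. Differentiation gives

$$\hat H\Xi=\left(\tfrac12k^2-\Delta-\tfrac12\omega^2y^2\right)\Xi+\frac{\psi_N}N\sum_{j\ge2}{\rm sgn}(x_j-x_1)\,\partial_ju+\frac{\psi_N}{\psi_{N-1}}F'.$$

By Eqs. (7) and (15), $\|y^2\Xi\|\le C$, while $\|\psi_N\nabla u\|$ and $\|\Xi-\psi_N\|$ are $\tilde O(\lambda)$. The middle term therefore has norm $\tilde O(\lambda/\sqrt N)=\tilde O(\omega^2)$. Since $\langle\Phi_0,\hat H\Xi\rangle=\langle F,\Xi\rangle$ is exponentially small,

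$$\tfrac12k^2=\Delta+\tilde O(\omega^2). \tag{21}$$

Next it is shown that the remaining atoms are left unexcited. Define

$$w(y)=\int Z\Phi\,dz,\qquad U=\beta\Phi-\Phi'w .$$

For each $y$, $U$ is orthogonal to $\Phi'$. In the window $1-9\eta\le\omega\xi\le1-3\eta$ one has $k^2\ge\omega^2y^2$. On such functions, therefore, $h+H'-E'\ge-\frac12\partial_y^2+c$.

In the same window $U=O(\mathsf e_+)$. The function $(h+H'-E')U$ is a projection of $[H',\beta]\Phi$, which is $O(\mathsf e_-)$. Apply Eq. (16) with $\varphi=e^{c\,{\rm dist}}-1$, where dist is the distance of $y$ from the ends of the window. It follows that $U$ and $\partial_yU$ are $O(\mathsf e_-)$ at the center of the window, where $\vartheta$ varies. Thus

$$F=\sum_{\rm ch}Z(z)F_1(y)+O(\mathsf e_-),\qquad F_1=[h,\vartheta]\,w, \tag{22}$$

where the sum runs over the $2N$ choices of atom and direction.

### D. Amplitude of the Tail

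The equation $h\phi=0$ is solved by the parabolic cylinder functions

$$\phi_\pm(y)=\frac{W(k^2/2\omega,\mp\sqrt{2\omega}\,y)}{W(k^2/2\omega,0)} .$$

The following properties are standard [18]. For $0\le\omega\xi\le1-\eta$, and with $p=(k^2-\omega^2y^2)^{1/2}$,

$$\phi_\pm=\sqrt{k/p}\;e^{\pm\int_0^yp}\,[1+O(\omega)],\qquad \phi_\pm'=\pm p\,\phi_\pm[1+O(\omega)].$$

The outgoing solution is $\phi_{\rm out}=\phi_-+i\gamma\phi_+$, where

$$\gamma=\sqrt{1+e^{\pi k^2/\omega}}-e^{\pi k^2/2\omega}=\tfrac12e^{-2S}[1+\tilde O(\omega)] \tag{23}$$

by Eq. (21). It is $O(\mathsf e_+y^{-1/2})$ for $\omega\xi\ge1-9\eta$. For $y\ge2/\omega$ it satisfies $\phi_{\rm out}'/\phi_{\rm out}=i\omega y+O(1/\omega y)$.

For $0\le\omega\xi\le1-3\eta$, the Wronskian $\mathcal W=\phi_+'w-\phi_+w'$ obeys

$$\mathcal W'=2\phi_+\int\Big[g\sum_{j\ge2}\delta(x_1-x_j)Z-F'\Big]\Phi\,dz .$$

Since $\xi\le d$, Eq. (19) gives $\phi_+\le{\rm poly}\;e^{\chi+C\eta^2d}$. By Eqs. (17) and (18), the term containing $F'$ has an exponentially small integral.

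In the contact term $d(z)=d\ge\xi$. The same bounds and the trace inequality show that its integral over $\xi\ge\xi_0$ is at most ${\rm poly}\;e^{-c\xi_0}$. Choose $\xi_0$ to be a large multiple of $\ell$. Then $\mathcal W$ is constant to within $O(\omega)$ for $\xi\ge\xi_0$.

To evaluate it at $\xi_0$, the closeness of $\Phi$ and $\psi_N$ is refined by a Combes-Thomas estimate [19]. Let

$$\chi_1=(1-1/\ell)\min\big(\max_j|x_j|,\;\xi_0+1\big),\qquad u=\beta_1e^{\chi_1}(\Phi-\psi_N),$$

where $\beta_1$ cuts off between $d=\ell^2$ and $d=2\ell^2$. Then $\frac12|\nabla\chi_1|^2\le(1-1/\ell)\Delta$, and Eq. (7) gives $\|e^{\chi_1}\psi_N\|^2\le2N\ell$.

The difference satisfies

$$\hat H(\Phi-\psi_N)=\left(\tfrac12\omega^2|x|^2+E-E_N\right)\psi_N .$$

On the support of $\beta_1$ the bracket equals, up to $\tilde O(\lambda^2)$, a centered pair sum with $\|q'\|_\infty=\tilde O(\omega^2)$. There one also has $|x|=\tilde O(\sqrt N)$. Equations (8) and (16) give

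$$K[u]\le(1-1/\ell)\Delta\|u\|^2+\tilde O(\lambda)\big(\|u\|+\sqrt N\big)\big(\|u\|+K[u]^{1/2}\big),$$

up to cutoff errors smaller than any power of $\omega$. By Eq. (15), $|\langle\psi_N,u\rangle|=\tilde O(\sqrt N\lambda)$. Equation (6) now yields $\|u\|=\tilde O(\sqrt N\lambda)$.

The set $\xi_0\le\xi\le\xi_0+1$, $d(z)<\xi_0/2$ has $N$ disjoint images under permutations. On this set, therefore, $\Phi-\psi_N$ has norm $\tilde O(\lambda)e^{-M\xi_0}$, and Eq. (7) is an equality. The region $d(z)\ge\xi_0/2$ contributes a relative error ${\rm poly}\;e^{-c\xi_0}$ to $w$, by Eqs. (17)–(19). Hence, in mean square on this interval,

$$w=Ae^{-\kappa y}[1+\tilde O(\lambda+\omega)].$$

Average $\mathcal W$ against a smooth bump on the interval and integrate the term in $w'$ by parts. This gives $\mathcal W=2\kappa A[1+\tilde O(\lambda+\omega)]$, and so

$$\int\phi_+F_1\,dy=\tfrac12\int\mathcal W\,\partial_y\vartheta\,dy=-\kappa A\,[1+\tilde O(\lambda+\omega)]. \tag{24}$$

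## III. Many-Body Dynamics

The evolution must be controlled for times of order $e^{2S}$ and beyond. Two facts make this possible: an emitted atom does not return, and excitations leave the vicinity of the soliton quickly.

The commutator theorem [20], with comparison operator $K+|x|^2+1$, shows that $H$ is essentially self-adjoint and that $e^{-itH}$ preserves the domain of that operator. All states propagated below lie in this domain.

For a smooth permutation-equivariant field $v$, let $\mathcal D_v=-i(v\cdot\nabla+\frac12{\rm div}\,v)$. The virial form $B_v=i[H,\mathcal D_v]$ is

$$B_v[u]={\rm Re}\!\int\nabla\bar u\cdot(\nabla v)\nabla u+\int\Big[\omega^2x\cdot v-\tfrac14\nabla^2{\rm div}\,v-g\sum_{i<j}v_{ij}\,\delta(x_i-x_j)\Big]|u|^2, \tag{25}$$

where $v_{ij}$ is the normal-normal component of $\nabla v$ on the plane $x_i=x_j$.

### A. Motion of an Emitted Atom

Let $\Pi=-i\nabla-\omega x$. Equation (25) with $v=x$ gives a pseudoconformal law, analogous to the mean-field law used by Carles [21]. Along any solution,

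$$\frac d{dt}\left\langle u,(\tfrac12\Pi^2+V)u\right\rangle=-\omega\left\langle u,(\Pi^2+V)u\right\rangle .$$

One has $V\le0$, and by scaling $\frac14\Pi^2+V\ge2E_N$. Therefore, without any symmetry assumption,

$$\|\Pi e^{-itH}u\|\le C\big(\|\Pi u\|+\sqrt N\|u\|\big),\qquad t\ge0 .$$

Suppose that $u$ is supported in $Y\le y\le2Y$, $|z|\le Y/20$, with $Y\ge1$. Let $\varphi(y,|z|)$ equal one there, vary on the scale $Y$, and be supported in $y>Y/2$, $|z|<Y/10$. Put $\varphi_t(x)=\varphi(e^{-\omega t}x)$.

The Heisenberg derivative of $\varphi_t$ is $\nabla\varphi_t\cdot\Pi-\frac i2\nabla^2\varphi_t$, which carries the integrable factor $e^{-\omega t}/Y$. On the support of $\varphi_t$ one has $\hat H=h+H'-E'$. Duhamel's formula for each of these two operators gives, for all $t\ge0$,

$$e^{-it\hat H}u\simeq\varphi_te^{-it\hat H}u\simeq e^{-it(h+H'-E')}u, \tag{26}$$

with errors at most ${\rm poly}\,(\|u\|+\|\Pi u\|)/Y$. The first relation also holds for $h$ alone.

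### B. Damping of Soliton Excitations

Let $u_0$ be symmetric, and let $u(t)$ be the component of $e^{-it\hat H}u_0$ orthogonal to $\Phi_0$. It is now shown, by a positive commutator argument [22], that for fixed $0<\varkappa<1$ and any time interval of length $T\ge1$,

$$\int\|(1+|x|)^{-\varkappa}u\|^2dt\le{\rm poly}\left[(1+T\|F\|^2)\|u_0\|^2+T\|\hat Hu_0\|^2\right]. \tag{27}$$

First take $v=\mathbf v[\int_0^r\sigma]$, for which $0\le\nabla v\le1$ and $|v|\le|x|$. Expand

$$\int(\nabla\bar u+\tfrac12b\bar u)\cdot(\nabla v)(\nabla u+\tfrac12bu)\ge0 .$$

On integrating by parts, the jumps of $b$ reproduce exactly the contact term of Eq. (25). Since ${\rm div}\,v=2\Sigma[\sigma]$, the remaining derivative terms are $o(1)\mathcal N$. Thus

$$B_v\ge\omega^2x\cdot v-\tfrac14b\cdot(\nabla v)b-o(1)\mathcal N .$$

Here $x\cdot v\ge Q-R^2\mathcal N$. Because $0\le b_i-b_j\le2$ for $i<j$, Eq. (12) gives

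$$\tfrac14b\cdot(\nabla v)b=\frac1{4N}\sum_{i<j}\sigma(r_{ij})(b_i-b_j)^2\le\tfrac12b\cdot\mathbf v[\sigma]\le K+o(1)\mathcal N .$$

Together with Eqs. (9) and (13), this yields

$$B_v+\tfrac32\hat H\ge\tfrac14K-o(1). \tag{28}$$

The field must be modified at large $\rho=|x|$. With $L=\omega^{-20}$, define

$$\varsigma=\frac{\sqrt{1+\rho^2}}L,\qquad \Lambda=\frac{\varsigma}{(1+\varsigma^\varkappa)^{3/\varkappa}},\qquad \Lambda_0=\frac\Lambda{1+\varsigma^\varkappa}.$$

Consider $B_{\Lambda x}[u]-{\rm Re}\langle\rho\Lambda'u,\hat Hu\rangle$, where $\Lambda'=d\Lambda/d\rho$. The squared radial derivative and $\omega^2\rho^2|u|^2$ both have coefficient $\Lambda+\frac12\rho\Lambda'\ge\Lambda_0$. The squared angular derivative has coefficient $\Lambda-\frac12\rho\Lambda'\ge\frac12\Lambda$.

By the trace inequality, the other terms are bounded by $C\int\Lambda(N|u||\nabla u|+N^2|u|^2)$. The whole expression is therefore at least

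$$\int\Lambda_0\left\{\tfrac14|\nabla u|^2+\left[\omega^2\rho^2-CN^2(1+\varsigma^\varkappa)^2\right]|u|^2\right\}. \tag{29}$$

The square bracket exceeds $\frac12\omega^2\rho^2$ unless $\rho\le CN/\omega$. In that region the deficit, multiplied by $\Lambda_0$, is $O(N^3/\omega L)=o(1)$.

Let $\beta_2$ cut off between $\rho=L$ and $\rho=2L$. Since $\beta_2u\perp\Phi_0$, Eqs. (6) and (15) show that the form (28) on $\beta_2u$ is at least $c\|\beta_2u\|^2$. Moving the cutoff from the state to the multipliers costs at most $C\int_{L\le\rho\le2L}(|\nabla u|^2+|u|^2)$. A large fixed multiple $C_1$ of Eq. (29) absorbs this cost.

With $\tilde v=\beta_2^2v+C_1\Lambda x$ and $\tilde m=\frac32\beta_2^2-C_1\rho\Lambda'$, one obtains

$$B_{\tilde v}[u]+{\rm Re}\langle\tilde mu,\hat Hu\rangle\ge c\|u\|_*^2,$$

$$\|u\|_*^2\equiv\|(1+\rho)^{-\varkappa}u\|^2+\int\Lambda_0|\nabla u|^2 .$$

Now $i\dot u-\hat Hu$ is supported in $d<1/\omega$ and has norm at most $2\|F\|\|u_0\|$. Also, $\|\hat Hu\|\le\|\hat Hu_0\|+\|F\|\|u_0\|$. Both $\|\tilde mu\|$ and the norm of $\mathcal D_{\tilde v}u$ on $d<1/\omega$ are at most ${\rm poly}\,\|u\|_*$. Hence

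$$c\|u\|_*^2\le\frac d{dt}\langle u,\mathcal D_{\tilde v}u\rangle+{\rm poly}\left(\|\hat Hu_0\|^2+\|F\|^2\|u_0\|^2\right).$$

Finally, $|\tilde v|\le{\rm poly}/(1+\rho)$. Equation (16) with $\varphi=(1+\rho)^{-1}$ then bounds $|\langle u,\mathcal D_{\tilde v}u\rangle|$ by ${\rm poly}\,(\|u\|^2+\|\hat Hu\|^2)$. Integration in time proves Eq. (27).

### C. Emission of One Atom

An outgoing wave is now attached to $\Phi_0$ and truncated far away, in the spirit of Skibsted's truncated Gamow functions [23]. The outgoing Green function of $h$ is

$$\mathcal G(y,y')=\phi_+(y_<)\,\phi_{\rm out}(y_>)/\phi_+'(0).$$

To the right of the source, $\mathcal GF_1$ is a bounded multiple of $\phi_{\rm out}$. To the left it is $O(\mathsf e_+^2)\phi_+$, which is $O(\mathsf e_-)$ at $\xi=1/2\omega$.

Let $\phi$ be $\mathcal GF_1$, cut off on the left across a unit interval at $\xi=1/2\omega$, and on the right between $y=Y$ and $y=2Y$, where $Y=e^{3S}$. Then

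$$h\phi=F_1+F_Y+O(\mathsf e_-),$$

where $F_Y$ arises from the outer cutoff. The large-$y$ form of $\phi_{\rm out}$ and its differential equation give $\|F_Y\|+\|\Pi F_Y\|=O(\mathsf e_+)$.

Define

$$\Theta=\Phi_0-\sum_{\rm ch}Z\phi,\qquad \zeta=\frac{\langle F,\Theta\rangle}{\langle\Phi_0,\Theta\rangle}.$$

Since $\ln Y=O(1/\omega)$, one has $\|\Theta-\Phi_0\|=O(\mathsf e_+)$ and $\zeta=O(\mathsf e_+^2)$. By Eqs. (18) and (22), for $\varkappa$ small compared with $\eta$,

$$(\hat H-\zeta)\Theta=\mathcal R-\sum_{\rm ch}ZF_Y,\qquad \|(1+|x|)^\varkappa\mathcal R\|=O(\mathsf e_-). \tag{30}$$

The definition of $\zeta$ makes $\mathcal R$ orthogonal to $\Phi_0$.

The rate is defined by $\Gamma_N=-2\,{\rm Im}\,\zeta$. Since $\langle F,\Phi_0\rangle$ is real, Eqs. (22)–(24) give

$$\Gamma_N=\frac{4N\gamma}{\phi_+'(0)}\Big(\int\phi_+F_1\,dy\Big)^2+O(\mathsf e_+\mathsf e_-)=2N\kappa A^2e^{-2S}\,[1+\tilde O(\lambda+\omega)].$$

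By Eq. (7), $2N\kappa A^2=8(N-1)\Delta$. This proves Eq. (4) for $n=N$, and by rescaling for every $n$ in the stated range.

It remains to show that $\mathcal R$ does not accumulate. Let

$$\mathcal I=\int_0^te^{-i\zeta s}e^{-i(t-s)\hat H}\mathcal R\,ds .$$

Since $(\hat H-\zeta)\mathcal I=-i(e^{-i\zeta t}-e^{-it\hat H})\mathcal R$, one has $\|\hat H\mathcal I\|\le2\|\mathcal R\|+|\zeta|\|\mathcal I\|$. Moreover,

$$\|\mathcal I\|^2=\int_0^te^{-i\zeta s}\,\big\langle e^{i(t-s)\hat H}\mathcal I,\mathcal R\big\rangle\,ds .$$

Divide the integral into intervals of length $T=e^{2S}$. On each, use $\mathcal R\perp\Phi_0$, the Schwarz inequality, and Eq. (27) with $u_0=\mathcal I$. The contributions decrease geometrically because $\Gamma_NT\ge1$. Therefore

$$\|\mathcal I\|^2\le{\rm poly}\;e^{2S}\mathsf e_-\left(\mathsf e_+\|\mathcal I\|+\mathsf e_-\right),$$

and $\|\mathcal I\|\le e^{-c/\omega}$ for all $t\ge0$.

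Now apply Duhamel's formula to Eq. (30), and use Eq. (26) in each channel. The total error of the latter step is ${\rm poly}\;\mathsf e_+/(Y\Gamma_N)$. Uniformly in $t\ge0$,

$$e^{-it\hat H}\Phi_0=e^{-i\zeta t}\Phi_0+i\sum_{\rm ch}\mathcal X(t)+O(e^{-c/\omega}), \tag{31}$$

where

$$\mathcal X(t)=\int_0^te^{-i\zeta s}\,Z(t-s)\otimes e^{-i(t-s)h}F_Y\,ds,\qquad Z(t)=e^{-it(H'-E')}Z .$$

Here $H'$ acts on the whole $(N-1)$-atom space, so $Z(t)$ includes all later emissions. Up to the same error, each $\mathcal X$ is supported where $y>Y/2$ and $y>5|z|$. These $2N$ regions are disjoint from one another and from the support of $\Phi_0$.

### D. Quantum Evaporation

Let $\mathcal O$ be an observable of the remaining atoms, with $\|\mathcal O\|\le1$. The double time integral for $\langle\mathcal X,\mathcal O\mathcal X\rangle$ contains the correlation function

$$\mathcal C(s-s')=\langle F_Y,e^{-i(s-s')h}F_Y\rangle .$$

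For $|s-s'|>2/\omega$ the packet has left $[Y,2Y]$, and Eq. (26) gives $\mathcal C=O(\mathsf e_+^2/Y)$. These times contribute $O(\mathsf e_+^2/Y\Gamma_N^2)$.

For $|s-s'|\le2/\omega$ one may replace $s'$ by $s$ in the other factors. This costs $O(\mathsf e_+^2(\|F'\|+|\zeta|)/\Gamma_N)$, and the endpoints cost $O(\mathsf e_+^2)$. All three errors are exponentially small, so

$$\langle\mathcal X,\mathcal O\mathcal X\rangle=\gamma_0\int_0^te^{-\Gamma_Ns}\langle Z(t-s),\mathcal OZ(t-s)\rangle\,ds+O(e^{-c/\omega}), \tag{32}$$

where $\gamma_0=\int_{-2/\omega}^{2/\omega}\mathcal C$. Taking $\mathcal O=1$ and $t\to\infty$, conservation of the norm in Eq. (31) gives $2N\gamma_0=\Gamma_N[1+O(e^{-c/\omega})]$.

The function $Z$ is also an approximate eigenfunction of the larger Dirichlet problem that defines the dressed $(N-1)$-atom soliton, with residual $F'$. Its energy is within $o(1)$ of that ground-state energy, by Eq. (15). The gap therefore implies that $Z$ is exponentially close to that dressed soliton.

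Let $P_j(t)$ be the probability that $\mathsf n\ge n$ at time $t$, starting from the dressed $j$-atom soliton. On the support of $\Phi_0$ one has $\mathsf n=N$. In each outgoing region the emitted atom is exponentially far away, so $\mathsf n(x)=\mathsf n(z)$. Equations (31) and (32) give

$$P_N(t)=e^{-\Gamma_Nt}+\int_0^t\Gamma_Ne^{-\Gamma_Ns}P_{N-1}(t-s)\,ds+O(e^{-c/\epsilon}). \tag{33}$$

The same equation holds for every atom number $j$ between $n$ and $N$, because $\epsilon\le\omega/\Delta_j\le C\epsilon$. Also, $P_{n-1}=0$.

Without its error term, Eq. (33) is the recursion for ${\rm Prob}(\tau_N+\dots+\tau_n>t)$. Its kernel has mass at most one, so the errors sum to $O(Ne^{-c/\epsilon})$. This proves the result for $\Phi_0$. Since $\|\Phi_0-\psi_N\|=\tilde O(\lambda)$, Eq. (5) follows.

The lifetime can now be read off. Take $n=\max(3,\lceil N/2\rceil)$, and define

$$\mathcal T=\tau_N+\dots+\tau_n,\qquad \nu=\frac{2\pi}{N\epsilon}.$$

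Equation (4) gives

$$\frac{\Gamma_N}{\Gamma_{N-j}}=\frac{[1+o(1)]\,N(N-1)^2}{(N-j)(N-j-1)^2}\exp\left[-j\nu\left(1-\frac{j-1}{2(N-1)}\right)\right].$$

This ratio is at most $Ce^{-j\nu/2}$, and it is asymptotic to $e^{-j\nu}$ for bounded $j\nu$. Dominated convergence gives three regimes as $\epsilon\to0$.

1. If $N\epsilon\to0$, then $\Gamma_N\mathcal T$ tends to a unit exponential variable. The first emission triggers the others.

2. If $\nu$ tends to a finite positive value, then $\Gamma_N\mathcal T$ tends in distribution to $\sum_{j\ge0}e^{-j\nu}\mathcal E_j$, where the $\mathcal E_j$ are independent unit exponentials.

3. If $N\epsilon\to\infty$, then $\mathcal T$ has mean asymptotic to $1/\nu\Gamma_N$ and relative standard deviation asymptotic to $\sqrt{\pi/N\epsilon}$. The lifetime becomes deterministic:

$$\mathcal T\simeq\frac{\epsilon}{16\pi\Delta_N}\,e^{\pi/\epsilon}. \tag{34}$$

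## IV. Conclusions

Quantum evaporation has been derived from the many-body Schrödinger equation, with errors controlled uniformly in time and atom number. In terms of the mean-field chemical potential, the asymptotically exact rate per atom is

$$\frac{\Gamma_N}N\simeq8\,|\mu|\,e^{-\pi|\mu|/\omega}\left(1-\frac1N\right)^2e^{\pi|\mu|/N\omega}.$$

For $N\epsilon\gg1$ this confirms the exponent of Eq. (1) and replaces its prefactor 7.70 by 8. For $N\epsilon\ll1$ the mean-field rate is too small by a factor exponential in $1/N\epsilon$. In that regime the lifetime is random, so no deterministic loss equation describes it.

The result is asymptotic in $\epsilon$, and the constants in the error terms have not been evaluated. It is one-dimensional and does not address collapse. The last fraction $\theta$ of the atoms, the final dimer, and the range $N\gtrsim\epsilon^{-4}$ are not covered. The crossover at $N\epsilon\sim2\pi$ suggests that shot-to-shot fluctuations of the lifetime of small solitons could serve as a test of physics beyond the mean field.
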